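# A short proof of the Martínez–Soukup theorem on cardinal sequences of length < ω₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez and Soukup proved that, consistently with an arbitrarily large continuum, every sequence of length $<\omega_3$ of infinite cardinals $\le 2^\omega$ that takes the value $\omega$ at ordinals of cofinality $\omega_2$ is the cardinal sequence of a locally compact scattered space. We give a short self-contained proof. It uses one forcing and one topological lemma, and needs no morasses, Δ-functions or symmetric systems of models. The second theorem of their paper follows in the same model.

## 1. Introduction

An *LCS space* is a locally compact, Hausdorff, scattered space. We write $I_\alpha(X)$ for the set of points of Cantor–Bendixson rank $\alpha$. The space $X$ *realizes* a sequence $\langle\kappa_\alpha:\alpha<\eta\rangle$ of infinite cardinals if $X$ has height $\eta$ and $|I_\alpha(X)|=\kappa_\alpha$ for all $\alpha<\eta$. The sequence is then the cardinal sequence of $X$. The constant sequence of length $\alpha$ and value $\kappa$ is denoted by $\langle\kappa\rangle_\alpha$.

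Given a cardinal $\lambda$, call $\langle\kappa_\alpha:\alpha<\eta\rangle$ *admissible* if $\eta<\omega_3$, each $\kappa_\alpha$ is an infinite cardinal $\le\lambda$, and $\kappa_\alpha=\omega$ whenever $\operatorname{cf}\alpha=\omega_2$.

**Theorem.** *Assume CH, and let $\lambda\ge\omega_2$ satisfy $\lambda^\omega=\lambda$. There is a proper $\omega_2$-c.c. (hence cardinal-preserving) poset which forces $2^\omega=\lambda$ and the following.*

*(a) Every admissible sequence is realized by an LCS space.*

*(b) If $\mu\le\lambda$ is an infinite cardinal, $\alpha,\beta<\omega_3$ and $\operatorname{cf}\alpha<\omega_2$, then $\langle\omega\rangle_\alpha{}^\frown\langle\mu\rangle_\beta$ is realized by an LCS space.*

Under GCH every regular $\lambda\ge\omega_2$ satisfies the hypothesis. So (a) contains the main theorem of Martínez and Soukup [6, Theorem 2.1], and (b) contains their second theorem [6, Theorem 3.1].

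### Previous results

Baumgartner and Shelah [1] proved that $\langle\omega\rangle_{\omega_2}$ is consistently realized. Martínez [5] extended this to $\langle\omega\rangle_\eta$ for all $\eta<\omega_3$; see also Er-rhaimini and Veličković [2]. Soukup [8] obtained all sequences of length $\omega_2$ with values between $\omega$ and $\lambda$.

The only earlier proof of (a) that I know is the one in [6]. It uses three successive forcing extensions:

1. The first adds a strongly stationary strong $(\omega_1,\lambda)$-semimorass [8].
2. The second uses the semimorass to add a $\Delta(\omega_2\times\lambda)$-function [8].
3. The third uses that function to add a "skeleton". In [6] this step is left as a refinement of arguments from [2] and [8].

An induction with several cases then inserts spaces between the levels of the skeleton. Part (b) is proved in [6] by a separate forcing, based on Koszmider's strongly unbounded functions [4].

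### What is new

The contribution is the proof, which has two simplifications.

* **One forcing replaces all three.** Its side conditions are countable sets, related to one another only by an inequality on order types. The work done by the semimorass is done by a pigeonhole argument (Lemma 4).
* **Spaces are inserted by taking a closed subspace of a product** (Lemma 7). Local compactness and the Hausdorff property are then automatic. In place of a skeleton we need only first countability at points of successor rank, and one inductive step covers all lengths.

As by-products, (a) and (b) hold in one model, CH replaces GCH, and $\lambda$ may be singular.

Several ingredients are borrowed. Forcing a scattered space by finite partial orders comes from [1], and the set $S$ below is Soukup's "stem" [8]. The side condition method is Todorcevic's; see [9]. It was used to add thin spaces of height $\omega_2$ by Asperó and Bagaria (see [7]) and by Veličković and Venturi [10]. Our clause (P1) is a form of the requirement on models in [7]. Clause (D2) and the plan of inserting spaces between consecutive levels come from [2, 6]. Lemma 7 uses a variant of Fedorchuk's resolutions [3].

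No result of these papers is assumed. We use only textbook set theory and topology.

### Topological preliminaries

LCS spaces are zero-dimensional, and their $G_\delta$ points have countable neighbourhood bases. Every neighbourhood of a point of rank $>\beta$ contains infinitely many points of rank $\beta$.

Ranks are unchanged in open subspaces and topological sums. In particular, initial segments of realized sequences are realized.

If $Y$ has height $\ell>0$ and all its levels are infinite, then none of its nonempty derivatives is compact. Hence the point at infinity of its one-point compactification $Y^+$ has rank $\ell$.

Finally, suppose an ordinal-valued function $r$ on a space $Z$ satisfies:

* **(R1)** Each $z$ has a neighbourhood in which every other point $w$ has $r(w)<r(z)$.
* **(R2)** If $\beta<r(z)$, every neighbourhood of $z$ contains a point $w$ with $\beta\le r(w)<r(z)$.

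By induction on $\beta$, the $\beta$-th derivative of $Z$ is $\{z:r(z)\ge\beta\}$. So $Z$ is scattered and $r$ is its rank function.

## 2. The forcing

Assume CH and $\lambda^\omega=\lambda\ge\omega_2$. Put
$$T=\omega_2\times\lambda,\qquad S=\omega_2\times\omega,\qquad \pi(\alpha,\zeta)=\alpha .$$
For $N\subseteq T$, let $\operatorname{otp}N$ be its order type in the lexicographic well-ordering of $T$.

### Finite diagrams

A *diagram* is a finite set $a\subseteq T$ with a partial order $\preceq$ such that, whenever $u\prec x$:

* **(D1)** $u\in S$ and $\pi(u)<\pi(x)$.
* **(D2)** If $\pi(x)=\alpha+1$, then $u\preceq w\prec x$ for some $w\in a$ with $\pi(w)=\alpha$.

A subposet $A$ of a poset $a$, with the induced order, is *strong* in $a$, written $A\lhd a$, if
$$x,y\in A,\ \ u\in a,\ \ u\preceq x,y\quad\Longrightarrow\quad u\preceq v\preceq x,y\ \text{ for some }v\in A.$$
The relation $\lhd$ is transitive, and downward closed subsets are strong.

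**Lemma 1.** *Let $a,b$ be diagrams whose orders agree on $R=a\cap b$, with $R\lhd a$ and $R\lhd b$. Order $c=a\cup b$ by the transitive closure $\preceq$ of ${\preceq_a}\cup{\preceq_b}$. Then $c$ is a diagram, $a\lhd c$ and $b\lhd c$.*

*Moreover, suppose that $N\subseteq T$, that $N\cap a\lhd a$, and that*
$$N\cap(b\setminus a)=\emptyset\quad\text{or}\quad N\cap b\text{ is downward closed in }b.$$
*Then $N\cap c\lhd c$.*

*Proof.* By (D1), $\preceq$ is a partial order satisfying (D1). Clause (D2) follows by applying it to the last step of a chain from $u$ to $x$.

In a shortest chain witnessing $u\preceq x$, the steps alternate between the two orders, so all interior points lie in $R$. As the orders agree on $R$, there is at most one interior point. It follows that $\preceq$ induces the given orders on $a$ and $b$, and that
$$u\in b,\ x\in a,\ u\preceq x\quad\Longrightarrow\quad u\preceq_b z\preceq_a x\ \text{ for some }z\in R. \tag{1}$$
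The same holds with $a$ and $b$ interchanged.

To prove $a\lhd c$, let $u\in b$ lie below $x,y\in a$. By (1) there are $z,z'\in R$ with $u\preceq z\preceq x$ and $u\preceq z'\preceq y$. Since $R\lhd b$, there is $v\in R$ with $u\preceq v\preceq z,z'$, as required. Symmetrically, $b\lhd c$.

By transitivity $N\cap a\lhd c$. This settles the last assertion if $N$ misses $b\setminus a$. So suppose $N\cap b$ is downward closed in $b$, and let $u\preceq x,y$ with $x,y\in N\cap c$. If $u\in N$, take $v=u$.

If $u\notin N$, we find $x'\in N\cap a$ with $u\preceq x'\preceq x$. If $x\in a$, take $x'=x$. If $x\in b$, then $u\notin b$ by downward closure, so (1) gives $x'\in R$ between $u$ and $x$, and $x'\in N$ by downward closure. Choose $y'$ in the same way, and apply $N\cap a\lhd c$ to $u\preceq x',y'$. ∎

### Conditions

For each $\alpha<\omega_2$ fix an injection $e_\alpha:\alpha\times\omega\to\omega_1$. A *side condition* is a pair $(N,\varepsilon)$, with $N\subseteq T$ countable and $\varepsilon<\omega_1$, such that
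$$x\in N,\ \ u\in\pi(x)\times\omega,\ \ e_{\pi(x)}(u)<\varepsilon\quad\Longrightarrow\quad u\in N. \tag{2}$$

The poset $P$ consists of the pairs $p=(a_p,\mathcal N_p)$, where $a_p$ is a diagram and $\mathcal N_p$ is a finite set of side conditions, such that:

* **(P1)** $N\cap a_p\lhd a_p$ for every $(N,\varepsilon)\in\mathcal N_p$.
* **(P2)** If $(N,\varepsilon),(N',\varepsilon')\in\mathcal N_p$ and $\varepsilon<\varepsilon'$, then $\operatorname{otp}N<\varepsilon'$.

Put $q\le p$ if $a_p\lhd a_q$ and $\mathcal N_p\subseteq\mathcal N_q$. Note that $|P|=\lambda^\omega=\lambda$. Note also that (P2) depends only on the *type* of $p$, the finite set
$$\operatorname{tp}(p)=\{(\varepsilon,\operatorname{otp}N):(N,\varepsilon)\in\mathcal N_p\}\subseteq\omega_1\times\omega_1 .$$

**Lemma 2.** *Two conditions $p,q$ are compatible if the following hold.*

1. *Their orders agree on $a_p\cap a_q$, and this set is strong in both diagrams.*
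2. *$\mathcal N_p\cup\mathcal N_q$ satisfies (P2).*
3. *For each $(N,\varepsilon)\in\mathcal N_p$, either $N$ misses $a_q\setminus a_p$ or $N\cap a_q$ is downward closed in $a_q$; and likewise with $p$ and $q$ interchanged.*

*Proof.* By Lemma 1, $(a_p\cup a_q,\ \mathcal N_p\cup\mathcal N_q)$ is a common extension. ∎

## 3. Preservation of cardinals

**Lemma 3.** *$P$ is $\omega_2$-c.c.*

*Proof.* Let $\operatorname{supp}p$ be the countable set $a_p\cup\bigcup\{N:(N,\varepsilon)\in\mathcal N_p\}$. Given $\omega_2$ conditions, by CH we may assume that their supports form a Δ-system with root $A$.

Choose $\beta<\omega_2$ with $\pi[A]\subseteq\beta$. Since $|\beta\times\omega|\le\omega_1$, after discarding at most $\omega_1$ conditions we have $\operatorname{supp}p\cap(\beta\times\omega)\subseteq A$ for each remaining $p$. By (D1), $a_p\cap A$ is then downward closed in $a_p$, and so strong.

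Take two of these conditions, $p$ and $q$, with the same type and with $a_p\cap A=a_q\cap A$ as posets. Clauses 1 and 2 of Lemma 2 hold. If $(N,\varepsilon)\in\mathcal N_p$, then $N\cap a_q\subseteq A\cap a_q\subseteq a_p$, and symmetrically. So clause 3 holds too. ∎

In the next two lemmas, $\chi$ is a large regular cardinal, $M$ is a countable elementary submodel of $H(\chi)$ containing $\lambda$, $P$ and $\langle e_\alpha:\alpha<\omega_2\rangle$, and $\delta=M\cap\omega_1$.

**Lemma 4.** *Let $\mathcal A\in M$ be a family of finite subsets of $T$, some member of which is disjoint from $M$. Let $\mathcal L$ be a finite family of subsets of $T$, not necessarily in $M$, each of order type $<\delta$. Then some member of $\mathcal A\cap M$ is disjoint from $\bigcup\mathcal L$.*

*Proof.* We may assume $\emptyset\notin\mathcal A$. Take in $M$ a maximal pairwise disjoint subfamily of $\mathcal A$. It is uncountable, since otherwise its union would be contained in $M$, contradicting maximality.

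Every injective $\omega_1$-sequence in a well-order has an increasing subsequence of length $\omega_1$. Thinning out finitely many times, we obtain $n<\omega$ and sets
$$b_\xi=\{b_\xi(i):i<n\}\in\mathcal A\qquad(\xi<\omega_1)$$
such that each map $\xi\mapsto b_\xi(i)$ is strictly increasing in the lexicographic order. By elementarity we may take this sequence in $M$.

For $N\in\mathcal L$ and $i<n$, the set $\{\xi<\delta:b_\xi(i)\in N\}$ has order type at most $\operatorname{otp}N<\delta$. The order type of a finite union of sets of ordinals is at most the natural (Hessenberg) sum of their order types. By elementarity, $\delta$ is closed under natural sums. So some $\xi<\delta$ lies in none of these sets, and $b_\xi\in M$ is as required. ∎

**Lemma 5.** *$P$ is proper.*

*Proof.* Let $p\in P\cap M$. Since each $e_\alpha$ is injective, $(M\cap T,\delta)$ is a side condition. As $a_p\subseteq M$ and $\operatorname{tp}(p)\subseteq\delta\times\delta$, adding it to $\mathcal N_p$ gives a condition $p^+\le p$. We show that $p^+$ is $(M,P)$-generic.

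Let $D\in M$ be dense and let $q\le p^+$. We must find $s\in D\cap M$ compatible with $q$, and we may assume $q\in D$. Call $(N,\varepsilon)\in\mathcal N_q$ *low* if $\varepsilon<\delta$. By (P2), $\operatorname{otp}N<\delta$ for each low pair. So the finite set
$$\tau=\{(\varepsilon,\operatorname{otp}N):(N,\varepsilon)\text{ is low}\}$$
belongs to $M$. The finite poset $R=a_q\cap M$ also belongs to $M$, and $R\lhd a_q$ by (P1). Hence
$$E=\{s\in D: R\lhd a_s\text{ and }\tau\subseteq\operatorname{tp}(s)\}$$
belongs to $M$ and contains $q$.

The set $a_q\setminus R$ is disjoint from $M$, so Lemma 4 applies to $\{a_s\setminus R:s\in E\}$. Together with elementarity, it gives $s\in E\cap M$ such that $a_s\setminus R$ misses $N$ for every low pair $(N,\varepsilon)$.

We check the clauses of Lemma 2 for $s$ and $q$. Clause 1 holds because $a_s\cap a_q=R$. Clause 2 holds because $\operatorname{tp}(s)\subseteq\delta\times\delta$, while every element of $\operatorname{tp}(q)\setminus\operatorname{tp}(s)$ has first coordinate $\ge\delta$. For clause 3 there are three kinds of pairs.

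* If $(N,\varepsilon)\in\mathcal N_s$, then $N\subseteq M$, so $N$ misses $a_q\setminus a_s$.
* If $(N,\varepsilon)\in\mathcal N_q$ is low, then $N$ misses $a_s\setminus a_q$ by the choice of $s$.
* If $(N,\varepsilon)\in\mathcal N_q$ and $\varepsilon\ge\delta$, then $N\cap a_s$ is downward closed in $a_s$. Indeed, let $u\prec x$ in $a_s$ with $x\in N$. Then $u\in\pi(x)\times\omega$ by (D1), and $e_{\pi(x)}(u)<\delta\le\varepsilon$ because $u,x\in M$. So $u\in N$ by (2). ∎

## 4. The generic space

Call an LCS space *tame* if every point of successor rank has a countable neighbourhood base.

**Proposition 6.** *$P$ forces that $2^\omega=\lambda$ and that every sequence $\langle\mu_\alpha:\alpha<\omega_2\rangle$ of infinite cardinals $\le\lambda$ is realized by a tame space.*

*Proof.* We can extend a condition $p$ by adding a point $u\notin a_p$ as a minimal element, in either of two ways.

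1. Take any $u\in T\setminus a_p$ and make it incomparable with all points of $a_p$.
2. Given $x\in a_p$, take $u\in S\setminus a_p$ with $\pi(u)<\pi(x)$, subject to $\pi(u)+1=\pi(x)$ if $\pi(x)$ is a successor. For $y\in a_p$, put $u\prec y$ if and only if $x\preceq y$.

In both cases the result is a diagram in which $a_p$ is strong; in the second case $v=x$ is the witness for $u$. Clause (P1) persists, since $\lhd$ is transitive and a strong set remains strong when a minimal element of the diagram is added to it.

Let $G$ be generic, and let $\preceq$ be the union of the orders of its conditions. By extensions of the first kind, $\preceq$ is a partial order on all of $T$. It satisfies (D1) and (D2), and $a_p\lhd T$ for every $p\in G$. Give $T$ the topology generated by the sets $C(x)=\{u:u\preceq x\}$ and their complements. It is Hausdorff, since $\preceq$ is antisymmetric.

*Each $C(x)$ is compact.* Let $\mathcal U$ be an ultrafilter on $T$ containing $C(x)$. Choose $y$ with $C(y)\in\mathcal U$ and $\pi(y)$ least possible. If $y\in C(z)$, then $C(z)\supseteq C(y)$, so $C(z)\in\mathcal U$. If $y\notin C(z)$, take $p\in G$ with $y,z\in a_p$. Since $a_p\lhd T$,
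$$C(y)\cap C(z)=\bigcup\{C(v):v\in a_p,\ v\preceq y,z\}.$$
Each of these finitely many $v$ has $\pi(v)<\pi(y)$, so $C(z)\notin\mathcal U$. Thus $\mathcal U$ converges to $y$, and $y\in C(x)$.

*The rank function is $\pi$.* The neighbourhoods $C(x)$ witness (R1). Given $\beta<\pi(x)$ and a finite $F\subseteq T$, density and extensions of the second kind give a point $u$ with $\beta\le\pi(u)<\pi(x)$ such that $u\in C(y)\iff x\in C(y)$ for all $y\in F$. This is (R2).

*The space is tame.* If $\pi(x)=\alpha+1$, then (D1) and (D2) give
$$\{x\}=C(x)\setminus\bigcup\{C(w):w\in\{\alpha\}\times\omega\},$$
so $x$ is a $G_\delta$ point.

Since $C(x)\subseteq S\cup\{x\}$, every subset of $T$ containing $S$ is open. Therefore $\bigcup_{\alpha<\omega_2}(\{\alpha\}\times\mu_\alpha)$ is a tame space realizing $\langle\mu_\alpha:\alpha<\omega_2\rangle$.

*The continuum is $\lambda$.* For each of the $\lambda$ points $x$ of rank 1, the set $C(x)$ is the closure of a subset of $\{0\}\times\omega$. So $2^\omega\ge\lambda$. By properness, every subset of $\omega$ in $V[G]$ has the form $\{n:G\cap B_n\ne\emptyset\}$ for a ground-model sequence $\langle B_n:n<\omega\rangle$ of countable subsets of $P$. There are only $\lambda$ such sequences, so $2^\omega\le\lambda$. ∎

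## 5. Stretching a tame space

The following lemma is a theorem of ZFC.

**Lemma 7.** *Let $X$ be a tame space of height $h$, and let $\langle\alpha_\xi:\xi<h\rangle$ be a continuous, strictly increasing sequence of ordinals with $\alpha_0=0$. For $\xi+1<h$ write $\alpha_{\xi+1}=\alpha_\xi+\ell_\xi$. Let $Y_\xi$ be an LCS space of height $\ell_\xi$ with all levels infinite and $|I_0(Y_\xi)|=\omega$. Then there is an LCS space $Z$ with*
$$|I_{\alpha_\xi}(Z)|=|I_\xi(X)|\qquad(\xi<h),$$
$$|I_{\alpha_\xi+\sigma}(Z)|=|I_{\xi+1}(X)|\cdot|I_\sigma(Y_\xi)|\qquad(\xi+1<h,\ \ 0<\sigma<\ell_\xi),$$
*and with no other nonempty levels.*

*Proof.* Let $J$ be the set of points of $X$ of successor rank. For $t\in I_{\xi+1}(X)$ let $K_t=Y_\xi^+$, and identify the set of isolated points of $K_t$ with $\omega$.

By tameness, $t$ has a clopen neighbourhood base $X=U_0\supseteq U_1\supseteq\cdots$. Passing to a subsequence, we may assume that each $V_{t,n}=U_n\setminus U_{n+1}$ contains a point of rank $\xi$. The clopen sets $V_{t,n}$ partition $X\setminus\{t\}$, and every neighbourhood of $t$ contains all but finitely many of them. Define
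$$Z=\Big\{(x,k)\in X\times\prod_{t\in J}K_t\ :\ \text{for all }t\in J\text{ and }n\in\omega,\ \ x\in V_{t,n}\iff k_t=n\Big\}.$$
Each of these equivalences defines a clopen set. So $Z$ is closed in the product, and hence is locally compact and Hausdorff.

Say that $(x,k)$ lies *over* $x$. For $t\ne x$, the coordinate $k_t$ is determined by $x$, and it is constant over a neighbourhood of $x$. This gives the following description, in which $U$ and $W$ range over the neighbourhoods of $x$ and $k_x$ respectively.

* Over $x\notin J$ there is exactly one point. The sets $[U]=\{(y,m)\in Z:y\in U\}$ form a neighbourhood base at it.
* Over $x\in J$ there is exactly one point for each value $k_x\in K_x\setminus\omega$. The sets $[U,W]=\{(y,m)\in Z:y\in U,\ m_x\in W\}$ form a neighbourhood base at it.

Writing $\operatorname{rk}$ for rank in $K_x$, define
$$r(x,k)=\begin{cases}\alpha_\xi&\text{if }x\in I_\xi(X)\setminus J,\\ \alpha_\xi+\operatorname{rk}(k_x)&\text{if }x\in I_{\xi+1}(X).\end{cases}$$
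In the second case $\alpha_\xi<r(x,k)\le\alpha_{\xi+1}$. Thus over any $y\in I_\zeta(X)$ we have $r\le\alpha_\zeta$, with equality at exactly one point, which we call $\hat y$. Also, if $y$ has smaller rank than $x$, then all values of $r$ over $y$ are below all values over $x$.

The level sets of $r$ have the required sizes. It remains to verify (R1) and (R2) at each $z=(x,k)\in Z$.

For (R1), choose $U$ so that its points other than $x$ have smaller rank than $x$. If $x\in J$, choose $W$ in the same way for $k_x$. Then $[U]$, or $[U,W]$, is as required.

For (R2), let $\beta<r(z)$ and fix a basic neighbourhood of $z$.

If $x\notin J$, then the rank $\xi$ of $x$ is a limit ordinal. By continuity there is $\zeta<\xi$ with $\alpha_\zeta\ge\beta$. For any $y\in U\cap I_\zeta(X)$, the point $\hat y$ works.

If $x\in I_{\xi+1}(X)$, choose $\sigma<\operatorname{rk}(k_x)$ with $\beta\le\alpha_\xi+\sigma$. The set $W$ contains infinitely many points of rank $\sigma$. If $\sigma>0$, any of them gives a point of $[U,W]$ over $x$ at which $r=\alpha_\xi+\sigma$. If $\sigma=0$, choose $n\in W\cap\omega$ with $V_{x,n}\subseteq U$, and then $y\in V_{x,n}$ of rank $\xi$. Then $\hat y\in[U,W]$ and $r(\hat y)=\alpha_\xi$. ∎

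## 6. Proof of the Theorem

By Lemmas 3 and 5, $P$ preserves cardinals. Work in $V[G]$, where $2^\omega=\lambda$.

Take a space from Proposition 6 and apply the operation $X\mapsto\omega\times X^+$ twice. The first application adds a countably infinite level of limit rank $\omega_2$ and gives a σ-compact space. So the second adds a countably infinite level of $G_\delta$ points, and the result is still tame. Passing to initial segments, we obtain:

> $(*)$ Every sequence of length $\le\omega_2+2$ of infinite cardinals $\le\lambda$, whose terms with index $\ge\omega_2$ equal $\omega$, is realized by a tame space.

**Proof of (a).** We use induction on the length $\eta$ of the admissible sequence $\langle\kappa_\alpha:\alpha<\eta\rangle$. By $(*)$ we may assume $\eta>\omega_2$. Let $\gamma$ be the largest limit ordinal $\le\eta$, and let $\theta=\operatorname{cf}\gamma\le\omega_2$. Put $\kappa_\alpha=\omega$ for $\eta\le\alpha\le\gamma+\omega$. Choose a continuous, strictly increasing sequence $\langle\alpha_\xi:\xi\le\theta+1\rangle$ with
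$$\alpha_0=0,\qquad\alpha_\theta=\gamma,\qquad\alpha_{\theta+1}=\gamma+\omega .$$

Every gap length $\ell_\xi$ is less than $\eta$, and $\operatorname{cf}(\alpha_\xi+\sigma)=\operatorname{cf}\sigma$ for $\sigma>0$. So the induction hypothesis gives spaces $Y_\xi$ of height $\ell_\xi$ with $|I_0(Y_\xi)|=\omega$ and $|I_\sigma(Y_\xi)|=\kappa_{\alpha_\xi+\sigma}$ for $0<\sigma<\ell_\xi$.

By $(*)$ there is a tame space $X$ of height $\theta+2$ with $|I_\xi(X)|=\omega$ for successor $\xi$ and $|I_\xi(X)|=\kappa_{\alpha_\xi}$ for all other $\xi$. Here we use that $\kappa_\gamma=\omega$ if $\theta=\omega_2$.

Lemma 7 now gives a space whose $\alpha$-th level has size $\kappa_\alpha$ for every $\alpha<\eta$, except that the levels $\alpha_{\xi+1}$ for $\xi<\theta$ have size $\omega$.

Carry out this construction twice, once choosing all $\alpha_{\xi+1}$ for $\xi<\theta$ to be even ordinals, and once choosing them all odd. No level is exceptional both times. So in the topological sum of the two spaces, the points of rank $<\eta$ form an LCS space realizing $\langle\kappa_\alpha:\alpha<\eta\rangle$. ∎

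**Proof of (b).** By (a) we may assume $\beta>0$. Use $(*)$ to choose a tame space $X$ as follows.

* If $\alpha$ is zero or a limit, put $\theta=\operatorname{cf}\alpha$ and $\alpha_\theta=\alpha$, and let $X$ realize $\langle\omega\rangle_\theta{}^\frown\langle\mu,\mu\rangle$.
* If $\alpha=\alpha'+1$, put $\theta=\min(\alpha',1)$ and $\alpha_\theta=\alpha'$, and let $X$ realize $\langle\omega\rangle_\theta{}^\frown\langle\omega,\mu\rangle$.

Put $\alpha_{\theta+1}=\alpha+\beta$, and complete these values to a continuous, strictly increasing sequence $\langle\alpha_\xi:\xi\le\theta+1\rangle$ starting at $0$. By (a) there are spaces $Y_\xi$ realizing $\langle\omega\rangle_{\ell_\xi}$.

In the space given by Lemma 7, the levels below $\alpha$ have size $\omega$, and the levels from $\alpha$ to $\alpha+\beta$ have size $\mu$. Deleting the top level gives the required space. ∎
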